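\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\Lnd}{\mathsf{Lnd}}
\newcommand{\sh}{\operatorname{sh}}

\title{Analog-to-Digital Compression of Sparse and Non-Gaussian Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal is measured by $f_s$ linear functionals per unit time, and the measurements are encoded using $R$ nats per unit time. For Gaussian signals, Kipnis, Eldar and Goldsmith determined the minimal distortion and showed that it stops improving at a critical sampling rate, which is often below the Nyquist rate. They asked what happens for non-Gaussian signals, such as sparse ones. We answer this question for signals with a given spectrum and independent coefficients in an orthonormal basis. For every coefficient law of finite variance, the critical rate is $\rho$ times the measure of the band on which $\kappa$ times the spectrum exceeds the water level. Here $\rho$ is the lossless linear compression ratio of the law and $\kappa$ is its sub-Gaussian constant. In particular, a bit constraint saves no samples if the law is not sub-Gaussian or if the spectrum is flat. For Bernoulli--Gaussian coefficients with sparsity $p\le 1/8$, we determine the minimal distortion at every sampling rate and bitrate: it is optimal to acquire the strongest band of width $f_s/p$ and to ignore the rest. For the other values of $p$, this scheme is optimal to within one nat per sample.
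\end{abstract}

\section{Introduction}

Sampling theory counts the linear measurements that determine a signal. Rate-distortion theory counts the bits that describe it to a given accuracy. The analog-to-digital compression (ADX) problem of Kipnis, Eldar and Goldsmith \cite{KEG}, which builds on \cite{KGEW}, imposes both budgets at once. For a stationary Gaussian signal with power spectral density (PSD) $S_X$, they showed that the best linear sampler of rate $f_s$ keeps the strongest band of measure $f_s$. Consequently, the distortion-rate function (DRF) of the signal is attained at the sampling rate
\begin{equation}\label{eq:gauss}
f_R=\mu\{f: S_X(f)>\theta\},
\end{equation}
where $\mu$ is Lebesgue measure and $\theta$ is the water level at bitrate $R$. In their conclusions they suggest that a bit constraint may similarly reduce the sampling rate of non-Gaussian signals, and they name sparse signals as an example.

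In this paper we keep the spectrum and replace the independent Gaussian coefficients of the signal by independent coefficients with another law. We obtain two results.

The first is the critical sampling rate for \emph{every} law of finite variance (Theorem~\ref{thm:critical}):
\begin{equation}\label{eq:new}
f_R=\rho\,\mu\{f:\kappa S_X(f)>\theta\}.
\end{equation}
The factor $\rho$ is the number of linear measurements per coefficient needed for recovery with vanishing error, and $\kappa\in[1,\infty]$ is the sub-Gaussian constant of the law. We prove that this rate is necessary as well as sufficient. The Gaussian law has $\rho=\kappa=1$, which gives \eqref{eq:gauss}. Formula \eqref{eq:new} confirms the suggestion of \cite{KEG} for sub-Gaussian coefficients whose spectrum has weak bands. It refutes the suggestion for all heavier tails and for all flat spectra.

The second result is the entire sampling-bitrate-distortion tradeoff for sparse signals (Theorems~\ref{thm:ach} and~\ref{thm:conv}). Suppose that each coefficient is Gaussian with probability $p\le1/8$ and zero otherwise. Then no linear sampler improves on lossless compressed sensing of the strongest band of measure $f_s/p$, followed by optimal coding of that band. For $1/8<p<1$ our bounds differ by less than one nat per sample, and we do not close this gap. For $p=1$ they coincide again and give the distortion formula of \cite{KEG}.

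We now review the closest work. Without a bit constraint, Wu and Verd\'u \cite{WV10,WV12} identified the threshold for almost lossless linear compression of discrete-continuous mixtures. Guo and Davies \cite{GD} studied the distortion below this threshold, again with unlimited bits. The idea of sensing only part of the signal is their zeroing procedure, and their lower bound shows that it is optimal for i.i.d.\ Bernoulli--Gaussian vectors at $R=\infty$. Without a sampling constraint, the DRF of sparse sources is studied in \cite{WeV}. Both constraints appear in \cite{KREG,KRE}, which analyze random sensing matrices, partly through the replica method. Our converse bounds hold for all matrices. A related time-sharing question of Ancheta and Massey, for binary linear encoders with no further compression stage, was recently settled by Wu \cite{Wu26}.

Our proofs use the dual form of the rate-distortion function \cite{Cs} and Ball's form of the Brascamp--Lieb inequality \cite{Ball}. Leverage scores appear as weights in a similar way in the entropy inequality of Zamir and Feder \cite{ZF}. Lemma~\ref{lem:lev} combines volume sampling \cite{DW} with the Gaussian representation of an inverse determinant used in \cite{SS}. Revealing coordinates in a random order, as we do for Theorem~\ref{thm:critical}, is familiar from the area theorem of coding theory \cite{AKB}.

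Section~\ref{sec:finite} treats finite dimensional signals. Section~\ref{sec:form} defines the problem, Section~\ref{sec:main} contains the main results, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix. Logarithms are natural throughout.

\section{Lossy Compression of Finite Dimensional Signals}\label{sec:finite}

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ with mean zero and variance one, and let
\[
d(r)=\inf\{\E(\xi-\hat\xi)^2: I(\xi;\hat\xi)\le r\}
\]
be their DRF. The net value of describing a coefficient $U=\sqrt a\,\xi$ is
\begin{equation}\label{eq:phi}
\phi(a)=\sup_{r\ge0}\Big\{\frac a2\big(1-d(r)\big)-r\Big\}
=\sup_{P_{V|U}}\Big\{\E\big[UV-\tfrac12V^2\big]-I(U;V)\Big\}.
\end{equation}
This function is nondecreasing and $\frac12$-Lipschitz, with $\phi(0)=0$.

We call $\xi$ \emph{Bernoulli--Gaussian} with sparsity $p\in(0,1]$ if its law is $q\delta_0+p\,\mathcal N(0,1/p)$, where $q=1-p$. Put
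\[
\Delta_p=\begin{cases}0,& p\le 1/8\text{ or }p=1,\\ \frac qp\log\frac1q,&1/8<p<1.\end{cases}
\]
Note that $\Delta_p<1$.

\begin{prop}[finite dimensional converse]\label{prop:finite}
Let $\xi$ be Bernoulli--Gaussian, let $a_1\ge\dots\ge a_n>0$, and put $U_k=\sqrt{a_k}\,\xi_k$. Let $H\in\R^{m\times n}$. Suppose that $W$ takes finitely many values and is conditionally independent of $\xi^n$ given $H\xi^n$. Then every $V\in\R^n$ that is a function of $W$ satisfies
\[
\sum_{k=1}^n\E\big[U_kV_k-\tfrac12V_k^2\big]\le I(\xi^n;W)+\Delta_pm+\sum_{k\le\min\{n,\lceil m/p\rceil\}}\phi(a_k).
\]
\end{prop}

Thus $m$ measurements are worth no more than the $m/p$ strongest coefficients. For Gaussian vectors this follows by comparing eigenvalues. A sparse vector is Gaussian given its support $J$, but the decoder does not know $J$, and the cost of describing $J$ is of order $n$.

We account for this cost through leverage scores. Let $H_J$ consist of the columns of $H$ indexed by $J$, and let $P_J$ be the orthogonal projection onto the row space of $H_J$. Define
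\[
\lambda_k(J)=(P_{J\cup\{k\}})_{kk}\in[0,1].
\]
This number does not depend on whether $k\in J$, and $\sum_{k\in J}\lambda_k(J)\le m$. The proof shows that coefficient $k$ contributes at most $\E\lambda_k(J)\,(\phi(a_k)+p\Delta_p)$. The amplitudes are handled by the Brascamp--Lieb inequality. The support is handled by the next lemma, a H\"older inequality whose exponents depend on the summation variable.

\begin{lem}\label{lem:lev}
Let $\alpha_k$ and $\beta_k$, $k\le n$, be strictly positive probability vectors on $\{0,1\}$. Write $J_k=\mathbf 1\{k\in J\}$. For every $H$,
\[
\sum_{J\subseteq\{1,\dots,n\}}\ \prod_{k=1}^n\alpha_k(J_k)^{\lambda_k(J)}\,\beta_k(J_k)^{1-\lambda_k(J)}\le1 .
\]
\end{lem}

\section{Problem Formulation and Preliminaries}\label{sec:form}

\subsection{Signal Model}
Let $S_X\in L_1(\R)$ be a PSD. Write $\sigma_X^2=\int S_X>0$, let $f_\Lnd=\mu\{S_X>0\}$ be the Landau rate, and let $s$ be the decreasing rearrangement of $S_X$ on $(0,\infty)$. The signal on $[-T/2,T/2]$ is
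\[
X_T(t)=\sum_{k\ge1}\sqrt{\nu_k}\,\xi_k\,\varphi_k(t).
\]
The orthonormal functions $\varphi_k$ and the variances $\nu_1\ge\nu_2\ge\cdots\ge0$ may depend on $T$. We assume only that
\begin{equation}\label{eq:szego}
\int_0^\infty\big|\nu_{\lceil bT\rceil}-s(b)\big|\,db\longrightarrow0\qquad(T\to\infty).
\end{equation}

This holds for the trigonometric basis when the variances are the averages of $S_X$ over frequency bins of width $1/T$. It also holds for the Karhunen--Lo\`eve expansion associated with $S_X$. For bounded $S_X$ this is the Kac--Murdock--Szeg\H{o} theorem \cite{KMS}. In general, replacing $S_X$ by $\min\{S_X,c\}$ changes the eigenvalues by $T\int(S_X-c)^+$ in $\ell_1$.

With the Karhunen--Lo\`eve basis, $X_T$ has PSD $S_X$ whatever the law of $\xi$. It is the stationary Gaussian signal of \cite{KEG} when $\xi$ is Gaussian. For other laws it need not be strictly stationary.

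\subsection{ADX Setting}
A sampler of rate $f_s>0$ produces $Y=H(\xi_k)_{k\ge1}$, where $H$ has at most $f_sT$ rows, each in $\ell_2$. This covers every linear functional of the signal that has finite variance. A possibly randomized encoder maps $Y$ to an index $W$ with at most $e^{TR}$ values, $R>0$, and the decoder maps $W$ to a waveform $\hat X_T$. The ADX distortion is
\[
D(f_s,R)=\liminf_{T\to\infty}\ \inf\ \frac1T\int_{-T/2}^{T/2}\E\big(X_T(t)-\hat X_T(t)\big)^2dt ,
\]
where the infimum is over samplers, encoders and decoders.

In \cite{KEG} a sample may also depend on the signal outside the interval. In the Gaussian case this only adds independent noise to $Y$, which a randomized encoder can simulate. We do not include noise before sampling. For Gaussian signals, such noise is handled by replacing $S_X$ with the PSD of the Wiener estimate.

\subsection{Unconstrained Bitrate}
Let $\rho(\eta)$ be the infimum of $m/N$ over all $m,N$ and $H\in\R^{m\times N}$ such that
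\[
\mmse(\xi^N\mid H\xi^N):=\E\|\xi^N-\E[\xi^N\mid H\xi^N]\|^2\le\eta N .
\]
The \emph{lossless ratio} of $\xi$ is $\rho=\lim_{\eta\downarrow0}\rho(\eta)\in[0,1]$. The following evaluation is essentially known \cite{WV10,WV12,GD}.

\begin{prop}\label{prop:rho}
If the law of $\xi$ is a mixture of a discrete law and an absolutely continuous law, with weight $\gamma$ on the latter, then $\rho=\gamma$, the R\'enyi information dimension of $\xi$.
\end{prop}

\subsection{Unconstrained Sampling}
For a band $F\subseteq\R$, the distortion obtained by coding $F$ optimally and discarding the rest is
\[
D_F(R)=\inf\Big\{\int_{F^c}S_X(f)\,df+\int_FS_X(f)\,d(r(f))\,df\ :\ r\ge0,\ \int_Fr(f)\,df\le R\Big\}.
\]
The DRF of the signal is $D_X(R)=D_\R(R)$. By Lagrange duality,
\begin{equation}\label{eq:dual}
D_F(R)=\sup_{\theta>0}\Lambda_F(\theta),\qquad
\Lambda_F(\theta)=\sigma_X^2-2\theta R-2\theta\int_F\phi\big(S_X(f)/\theta\big)\,df ,
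\end{equation}
and $\Lambda_F$ is concave. If $D_X(R)>0$, then $\Lambda_\R$ has a maximizer $\theta>0$, which we call a \emph{water level} at bitrate $R$. Equivalently, $-2\theta$ is a slope of $D_X$ at $R$. For Gaussian $\xi$ we have $\phi(a)=\frac12(a-1-\log a)\mathbf 1\{a>1\}$, and $\theta$ is the usual water level.

Finally, the \emph{sub-Gaussian constant} of $\xi$ is
\[
\kappa=\sup_{t\ne0}\frac{2}{t^2}\log\E e^{t\xi}\in[1,\infty].
\]

\section{The Fundamental Distortion Limit}\label{sec:main}

\subsection{Expression for ADX Distortion}

\begin{definition}
Let $F^\star_b$ be a set of measure $b$ that maximizes $\int_FS_X$, with $F^\star_\infty=\R$. Define
\[
D^\star(f_s,R)=D_{F^\star_{f_s/\rho}}(R),
\]
where $f_s/\rho=\infty$ if $\rho=0$.
\end{definition}

For Gaussian $\xi$, this is the water-filling expression of \cite{KEG}.

\begin{thm}[achievability]\label{thm:ach}
For every law of $\xi$, we have $D(f_s,R)\le D^\star(f_s,R)$.
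\end{thm}

\begin{thm}[converse]\label{thm:conv}
If $\xi$ is Bernoulli--Gaussian with sparsity $p$, then
\[
D(f_s,R)\ge D^\star(f_s,R+\Delta_pf_s).
\]
In particular, if $p\le1/8$ or $p=1$, then $D(f_s,R)=D^\star(f_s,R)$ for every PSD, every $f_s$ and every $R$.
\end{thm}

Theorem~\ref{thm:ach} is a direct combination of lossless compressed sensing and source coding. Theorem~\ref{thm:conv} follows from Proposition~\ref{prop:finite} and \eqref{eq:dual}.

\begin{example}[flat PSD]\label{ex:flat}
Let $S_X$ be constant on its support, and let $\xi$ be Bernoulli--Gaussian with $p\le1/8$. Then
\[
D(f_s,R)=\sigma_X^2\Big[1-\alpha+\alpha\, d\Big(\frac{R}{\alpha f_\Lnd}\Big)\Big],
\qquad \alpha=\min\Big\{1,\frac{f_s}{pf_\Lnd}\Big\}.
\]
This is the exact distortion of quantized compressed sensing of an i.i.d.\ sparse vector, optimized over the sensing matrix and the code.
\end{example}

\subsection{Optimal Sampling Rate}
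The next result makes no assumption on the law of $\xi$ beyond its mean and variance.

\begin{thm}[critical sampling rate]\label{thm:critical}
Suppose that $D_X(R)>0$, and let $\theta$ be a water level at bitrate $R$. Define
\[
F_\theta=\{f:\kappa S_X(f)>\theta\},\qquad f_R=\rho\,\mu(F_\theta),
\]
with the convention $0\cdot\infty=0$. Then $D(f_s,R)=D_X(R)$ if $f_s\ge f_R$, and $D(f_s,R)>D_X(R)$ if $f_s<f_R$.
\end{thm}

The main point is the second assertion, which rests on a dithering argument. Take a nearly optimal code, redraw a small random fraction of the coefficients, and average the resulting reconstructions. At each remaining coefficient in the band $F_\theta$, the average is close to a strictly increasing function of that coefficient. By linearity, the average can be computed from the samples of the remaining coefficients. So a linear sampler that supports an optimal \emph{lossy} code must be essentially \emph{lossless} on $F_\theta$.

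\subsection{Discussion}
With unlimited bits, the sampling rate required is $\rho f_\Lnd$. When this is positive and finite, Theorem~\ref{thm:critical} shows that a bit constraint lowers it exactly when
\[
\mu\{f:0<\kappa S_X(f)\le\theta\}>0 .
\]
Sparsity and the bit constraint therefore act through separate factors. Sparsity reduces the number of samples per coefficient. The bit constraint can only remove whole bands, and a band can be removed only if even its rare large coefficients are not worth describing.

Theorem~\ref{thm:conv} does not extend to all laws. Let $\xi$ be a random sign plus a small Gaussian variable, so that $\rho=1$. The single sample $\xi_1+2\xi_2$ nearly determines both coefficients. For a flat PSD, $f_s=f_\Lnd/2$ and large $R$, the distortion is then close to zero, whereas $D^\star(f_s,R)\ge\sigma_X^2/2$.

\subsection{Examples}
\begin{example}[sparse coefficients]
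For a Bernoulli--Gaussian law with any $p\in(0,1]$, we have $\rho=p$ and $\kappa=1/p$. Hence $f_R=p\,\mu\{S_X>p\theta\}$.
\end{example}

\begin{example}[continuation of Example~\ref{ex:flat}]
For a flat PSD and any law with $\rho>0$, the set $F_\theta$ is the whole support, so $f_R=\rho f_\Lnd$ at every bitrate. For an i.i.d.\ source, attaining any nontrivial point of the DRF takes as many linear measurements as lossless recovery.
\end{example}

\begin{example}[Laplace coefficients]
Here $\rho=1$ and $\kappa=\infty$, so $f_R=f_\Lnd$ for every PSD and every bitrate. With the Gauss--Markov PSD, no finite sampling rate attains the DRF. The Gaussian signal with the same PSD has a finite critical rate \cite{KEG}.
\end{example}

\section{Conclusions}\label{sec:concl}
We determined the critical sampling rate of ADX for signals with independent coefficients of an arbitrary law, and the full distortion function for Bernoulli--Gaussian coefficients with $p\le1/8$. We expect that $D=D^\star$ also holds for $1/8<p<1$, but we have proved this only for $f_s\ge f_R$, and otherwise up to $\Delta_p$ nats per sample. The restriction on $p$ enters only through the one-dimensional Lemma~\ref{lem:env}. Noisy sampling of non-Gaussian signals, and signals with dependent coefficients, are not covered here.

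\appendix

\subsection{The Scalar Problem}
For a probability measure $\pi$ on $\R$, define
\[
\psi_\pi(y)=\log\int e^{yt-t^2/2}\pi(dt),\qquad \pi^y(dt)=e^{yt-t^2/2-\psi_\pi(y)}\pi(dt).
\]
The function $\psi_\pi$ is convex, and $\psi_\pi(y)\le y^2/2$. With $U=\sqrt a\,\xi$, the \emph{deficit} of a channel $P_{V|U}$ is
\[
\phi(a)-\E[UV-\tfrac12V^2]+I(U;V)\ge0 .
\]

\begin{lem}\label{lem:scalar}
Suppose that the support of $\xi$ has a finite accumulation point, and let $a>0$.
\begin{itemize}
\item[(a)] We have $\phi(a)=\max_\pi\E\psi_\pi(U)$. The maximizer is unique, and its potential $\psi=\psi_\pi$ satisfies
\begin{equation}\label{eq:KT}
\E e^{tU-\psi(U)}\le e^{t^2/2}\qquad(t\in\R).
\end{equation}
\item[(b)] We have $\phi(a)>0$ if and only if $\kappa a>1$. If $\kappa<\infty$, then $\phi(a)=o(a-1/\kappa)$ as $a\downarrow1/\kappa$.
\item[(c)] Given $1/\kappa<a_-<a_+<\infty$ and $\eta>0$, there is $\delta>0$ with the following property. If $a\in[a_-,a_+]$, if $C$ is independent of $\xi$, and if
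\[
\phi(a)-\E[UV-\tfrac12V^2]+I(U;V\mid C)\le\delta,
\]
then $\bar V=\E[\arctan V\mid\xi,C]$ satisfies $\mmse(\xi\mid\bar V)\le\eta$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For any $\pi$, the channel $\pi^U$ satisfies
\[
I(U;V)\le\E D(\pi^U\|\pi)=\E[UV-\tfrac12V^2]-\E\psi_\pi(U).
\]
Hence $\E\psi_\pi(U)\le\phi(a)$. Conversely, if a channel of finite deficit has output law $\pi$, then its deficit equals
\begin{equation}\label{eq:def}
\big[\phi(a)-\E\psi_\pi(U)\big]+\E D(P_{V|U}\|\pi^U),
\end{equation}
a sum of two nonnegative terms.

Consider channels with parameters $a_j\to a$ and deficits tending to zero. Their outputs $V_j$ are bounded in $L_2$, so along a subsequence their laws $\pi_j$ converge weakly to some $\pi$. Then $\psi_{\pi_j}(\sqrt{a_j}\,\xi)\to\psi_\pi(U)$ pointwise. These functions are bounded above by a multiple of $\xi^2$. Fatou's lemma and \eqref{eq:def} show that $\pi$ is a maximizer.

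By strict concavity of the logarithm, two maximizers have the same $e^{\psi}$ on the support of $U$. These functions are entire, so they coincide, and so do the maximizers. In particular, the whole sequence $\pi_j$ converges. Differentiating $\E\psi_{(1-\epsilon)\pi+\epsilon\delta_t}(U)$ at $\epsilon=0$, by monotone convergence, gives \eqref{eq:KT}.

(b) If $\kappa a\le1$, Jensen's inequality gives $\E\psi_\pi(U)\le0$ for every $\pi$. If $\phi(a)=0$, then $\delta_0$ is the maximizer, and \eqref{eq:KT} gives $\kappa a\le1$.

Now let $a_j\downarrow a_0=1/\kappa>0$, and take optimal channels at $a_j$. Replacing the output by the conditional mean of the input preserves optimality, so we may assume that $V_j=\E[\sqrt{a_j}\,\xi\mid V_j]$. Then $\phi(a_j)=\frac12\E V_j^2-I(\xi;V_j)$. Using the output $\sqrt{a_0/a_j}\,V_j$ at $a_0$, where $\phi$ vanishes, gives
\[
\phi(a_j)\le\tfrac12(1-a_0/a_j)\,\E V_j^2 .
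\]
By the proof of (a), $V_j\to0$ in probability. The $V_j^2$ are uniformly integrable, by conditional Jensen. Hence $\E V_j^2\to0$.

(c) Let $a_j\to a\in[a_-,a_+]$, and let $\pi$ be the maximizer at $a$. It is not a point mass, since $\phi(a)>0$. Therefore $g(y)=\int\arctan t\,\pi^{\sqrt a\,y}(dt)$ is continuous and strictly increasing.

For any channels with parameters $a_j$ and deficits tending to zero, \eqref{eq:def}, Pinsker's inequality and $\pi_j\to\pi$ give
\[
\E\big|\E[\arctan V_j\mid\xi]-g(\xi)\big|\to0 .
\]
The quantity bounded by $\delta$ in (c) is the average over $C$ of the deficits of the conditional channels. If it tends to zero, then these deficits tend to zero in probability. Since $\arctan$ is bounded, $\bar V_j\to g(\xi)$ in $L_1$. Estimating $\xi$ by $g^{-1}(\bar V_j)$, clipped to $[-c,c]$, gives
\[
\limsup_j\mmse(\xi\mid\bar V_j)\le\E\big((|\xi|-c)^+\big)^2\quad\text{for every }c .
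\]
So $\mmse(\xi\mid\bar V_j)\to0$, and (c) follows by compactness of $[a_-,a_+]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lev}}
Fix $\epsilon>0$ and put $Z(J)=\det(I+\epsilon^{-1}H_JH_J^{\top})$. With $H_k$ the $k$th column of $H$,
\[
\lambda_k^\epsilon(J):=1-\frac{Z(J\setminus\{k\})}{Z(J\cup\{k\})}
=H_k^\top\big(\epsilon I+H_{J\cup\{k\}}H_{J\cup\{k\}}^\top\big)^{-1}H_k\longrightarrow\lambda_k(J)
\]
as $\epsilon\downarrow0$. It suffices to prove the inequality for $\lambda^\epsilon$.

By the Cauchy--Binet formula, $Z(J)=\sum_{B\subseteq J}\det(\epsilon^{-1}H_B^\top H_B)$. Let $z$ be a standard complex Gaussian vector in $\mathbb C^m$. Given $z$, let the random set $\mathcal C$ contain each $k$ independently with probability $1-e^{-|H_k^\top z|^2/\epsilon}$. Then $\mathbb P(\mathcal C\cap J=\emptyset)=1/Z(J)$. For disjoint sets $B$ and $C$, define
\[
\omega(B,C)=\det(\epsilon^{-1}H_B^\top H_B)\,\mathbb P(\mathcal C=C)\ge0 .
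\]

For each $J$, the weights of the pairs with $B\subseteq J$ and $C\subseteq J^c$ sum to $Z(J)/Z(J)=1$. Among these pairs, those with $k\notin B\cup C$ have total weight $Z(J\setminus\{k\})/Z(J\cup\{k\})=1-\lambda_k^\epsilon(J)$. By the arithmetic-geometric mean inequality, the term indexed by $J$ in the lemma is at most
\begin{equation}\label{eq:amgm}
\sum_{B\subseteq J,\ C\subseteq J^c}\omega(B,C)\prod_{k\in B\cup C}\alpha_k(J_k)\prod_{k\notin B\cup C}\beta_k(J_k).
\end{equation}
Summing over $J$ gives $\sum_{B,C}\omega(B,C)\prod_{k\in B}\alpha_k(1)\prod_{k\in C}\alpha_k(0)$, which does not depend on $\beta$. For $\beta=\alpha$, the expression \eqref{eq:amgm} equals $\prod_k\alpha_k(J_k)$, whose sum over $J$ is one. \qed

\subsection{Potentials for Partially Observed Coefficients}
Let $G$ be standard normal.

\begin{lem}\label{lem:env}
Let $\xi$ be Bernoulli--Gaussian with $0<p<1$, and let $a=p\sigma^2>0$. There exist $q'\in[q,1)$ and functions $\psi_\lambda$, $0<\lambda\le1$, of at most quadratic growth, such that
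\begin{gather}
p\,\E\psi_\lambda(\sigma G)+q\log(q/q')\le\phi(a)+p\Delta_p,\label{eq:cost}\\
\log\big(p\,\E e^{t\sigma G-\psi_\lambda(\sigma G)}\big)\le K_\lambda(t^2/2)\qquad(t\in\R),\label{eq:env}
\end{gather}
where
\[
K_\lambda(x)=x+w(\lambda x)+\frac{1-\lambda}{\lambda}u(\lambda x),\qquad
w(x)=\log(1-q'e^{-x}),\qquad u(x)=\log\frac{1-qe^{-x}}p .
\]
\end{lem}

\begin{proof}
The functions $u$ and $w$ are increasing and concave, and $u(0)=0$. Let $\psi$ be the potential from Lemma~\ref{lem:scalar}(a). It is even by uniqueness, it is convex, and $\psi(0)\le0$. Let $Q$ be the measure $pe^{-\psi(y)}\mathcal N(0,\sigma^2)(dy)$, and put $M(t)=\int e^{ty}Q(dy)$. Throughout, $x=t^2/2$. Lemma~\ref{lem:scalar}(a) reads
\begin{equation}\label{eq:M}
p\,\E\psi(\sigma G)+q\psi(0)=\phi(a),\qquad M(t)\le e^x-qe^{-\psi(0)} .
\end{equation}
In particular, $q\le qe^{-\psi(0)}<1$.

Suppose first that $p>1/8$. Take $q'=q$ and $\psi_\lambda=\psi$. Then \eqref{eq:cost} holds because $-\psi(0)\le\log(1/q)$. Also
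\[
K_\lambda(x)=x+\log p+u(\lambda x)/\lambda\ge x+\log p+u(x)=\log(e^x-q),
\]
which gives \eqref{eq:env}.

From now on $p\le1/8$. Take $q'=qe^{-\psi(0)}$ and write $p'=1-q'=e^{-L}$. By \eqref{eq:M}, $\log M(t)\le K_1(x)$, and $\psi$ satisfies \eqref{eq:cost} with equality.

\smallskip
\emph{Case (i): $p'\ge(6/p)e^{-3/(2p)}$.} We take $\psi_\lambda=\psi$. With $K_0(x)=\log p'+x/p$, it suffices to prove
\begin{equation}\label{eq:two}
\log M(t)\le K_0(x)\qquad\text{and}\qquad K_\lambda(x)\ge\min\{K_0(x),K_1(x)\}.
\end{equation}

The density of $Q$ is even and nonincreasing in $|y|$, and its mass is at most $p'$. Add an atom at zero to make the mass $p'$. The result is $p'$ times a mixture of uniform laws on intervals $[-\ell,\ell]$, with $\ell\ge0$ random. Writing $\sh z=\sinh(z)/z$, we get
\[
M(t)\le p'\,\E\sh(\ell t)\le e^x-q'+p' .
\]
Put $\tau=\sqrt{3/p}$. The hypothesis of this case gives
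\[
p'\sh(\tau^2)\ge e^{\tau^2/2}-e^{-9/(2p)}\ge e^{\tau^2/2}-q'+p',
\]
so $\E\sh(\ell\tau)\le\sh(\tau^2)$.

Let $0<t\le\tau$. The power series of $\sh'$ has nonnegative coefficients, so $r\mapsto\log\sh'(e^r)$ is convex. Hence $\sh'(\ell t)/\sh'(\ell\tau)$ is nonincreasing in $\ell$. This means that $\sh(\ell t)$ is an increasing concave function of $\sh(\ell\tau)$. By Jensen's inequality,
\[
\E\sh(\ell t)\le\sh(\tau t)\le e^{\tau^2t^2/6}=e^{x/p}.
\]
For $t\ge\tau$ we have $x\ge3/(2p)\ge L$, and so $M(t)\le e^x\le p'e^{x/p}$. Since $M$ is even and continuous, the first inequality in \eqref{eq:two} follows.

For the second, define for $v>0$
\[
g_1(v)=w(v)-w(0)-u(v),\qquad g_2(v)=q/p-u(v)/v .
\]
Both vanish at $0^+$, and $g_2$ is positive and increasing. We claim that $g_1/g_2$ is nonincreasing. Let $\chi(v)=-u''(v)=qe^{-v}/(1-qe^{-v})^2$. Then
\[
\frac{g_1'(v)}{\chi(v)}=\frac{q'-q}{q}\cdot\frac{1-qe^{-v}}{1-q'e^{-v}},\qquad
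\frac{g_2'(v)}{\chi(v)}=\int_0^1r\,\frac{\chi(rv)}{\chi(v)}\,dr .
\]
The first expression is nonnegative and nonincreasing. The second is nondecreasing, because
\[
-\frac{v\chi'(v)}{\chi(v)}=v\coth\frac{v+\log(1/q)}2
\]
is increasing. So $g_1'/g_2'$ is nonincreasing, and hence so is $g_1/g_2$. For $x>0$ and $v=\lambda x$, it follows that
\[
K_\lambda(x)-K_0(x)=g_1(v)-xg_2(v)\ge\frac{g_2(v)}{g_2(x)}\big(g_1(x)-xg_2(x)\big)=\frac{g_2(v)}{g_2(x)}\big(K_1(x)-K_0(x)\big).
\]
As $0<g_2(v)\le g_2(x)$, this proves \eqref{eq:two}.

\smallskip
\emph{Case (ii): $p'<(6/p)e^{-3/(2p)}$.} Here
\[
L>\frac3{2p}-\log\frac6p\ge\frac1p\ge8 .
\]
Since $\psi(y)\le y^2/2$, we have $p'\ge M(0)\ge p(1+\sigma^2)^{-1/2}$. Therefore
\[
\sigma\ge e^L/L-1\ge4\sqrt L\,(L+2).
\]
Put $y_0=4\sqrt L$, and let $h(y)=1$ for $|y|>y_0$ and $h(y)=-(L+1)$ otherwise. Then $\E h(\sigma G)\ge1-(L+2)y_0/\sigma\ge0$. So $\psi_\lambda=\psi-(1-\lambda)h$ satisfies \eqref{eq:cost}.

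Let $M_h(t)=\int e^{ty+h(y)}Q(dy)$. By H\"older's inequality, the left side of \eqref{eq:env} is at most $\lambda K_1(x)+(1-\lambda)\log M_h(t)$. For $x>0$ and $v=\lambda x$, concavity gives $w(x)\le w(v)+(x-v)w'(v)$, and hence
\[
K_\lambda(x)\ge\lambda K_1(x)+(1-\lambda)(x+\Xi),\qquad \Xi=w(v)-vw'(v)+x\,\frac{u(v)}v .
\]
It remains to show that $\log M_h(t)\le x+\Xi$. The case $x=0$ then follows by continuity. The function $w(v)-vw'(v)$ is nondecreasing and equals $-L$ at zero, so $\Xi\ge-L$.

If $x\le L$, then $|t|\le\sqrt{2L}<y_0$. Using $M(y_0)\le e^{y_0^2/2}$,
\[
\int_{|y|>y_0}e^{ty}Q(dy)\le2e^{(|t|-y_0)y_0}M(y_0)\le2e^{x-(y_0-|t|)^2/2}\le2e^{x-3L}.
\]
Thus $M_h(t)\le e^x(e^{-L-1}+2e^{1-3L})\le e^{x-L}$, as required.

If $x\ge L$, we use $M_h(t)\le e^{x+1}$ and show that $\Xi\ge1$. Note that $u(v)\ge\log(8-7e^{-v})$. For $v\le1$ we have $u(v)/v\ge u(1)>1.5$, so $\Xi\ge L/2$. For $v\ge1$,
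\[
w(v)-vw'(v)\ge\log(1-e^{-1})-\frac1{e-1}>-1.05,\qquad x\,\frac{u(v)}v\ge u(x)\ge u(8)>2.07 .
\]
This completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}}
We use the Gaussian form of the geometric Brascamp--Lieb inequality \cite{Ball}. It states that if unit vectors $\mathbf n_k$ and weights $c_k>0$ are such that $\sum_kc_k\mathbf n_k\mathbf n_k^\top$ is an orthogonal projection, and $\mathbf G$ is a standard Gaussian vector, then for all nonnegative functions $f_k$,
\begin{equation}\label{eq:BL}
\E\prod_kf_k(\langle\mathbf G,\mathbf n_k\rangle)^{c_k}\le\prod_k\big(\E f_k(G)\big)^{c_k}.
\end{equation}

Assume first that $p<1$. Write $U_k=J_k\sigma_kG_k$, where $\sigma_k^2=a_k/p$, the $J_k$ are Bernoulli$(p)$, the $G_k$ are standard normal, and all are independent. Abbreviate $\lambda_k=\lambda_k(J)$. For $k\in J$ with $\lambda_k>0$, put $\mathbf n_k=P_Je_k/\sqrt{\lambda_k}$ and $\zeta_k=\langle G_J,\mathbf n_k\rangle$. Given $J$, each $\zeta_k$ is standard normal, and $\sum_k\lambda_k\mathbf n_k\mathbf n_k^\top=P_J$.

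The conditional mean $\tilde U=\E[U\mid J,H\xi^n]$ has entries $\sigma_k\sqrt{\lambda_k}\,\zeta_k$ at these indices and zero elsewhere. By the assumption on $W$, we have $\E\langle U,V\rangle=\E\langle\tilde U,V\rangle$.

Take $q_k'$ and $\psi_{k,\lambda}$ from Lemma~\ref{lem:env} with $a=a_k$, and define
\[
\Psi=\sum_{k\in J,\ \lambda_k>0}\lambda_k\psi_{k,\lambda_k}(\sigma_k\zeta_k)+\sum_{k\notin J}\lambda_k\log(q/q_k').
\]
Since $\lambda_k$ is independent of $J_k$, \eqref{eq:cost} gives $\E\Psi\le\sum_k\E\lambda_k\,(\phi(a_k)+p\Delta_p)$. The same independence gives $p\sum_k\E\lambda_k=\E\operatorname{rank}H_J\le m$. As $0\le\E\lambda_k\le1$ and $\phi(a_k)$ is nonincreasing in $k$,
\begin{equation}\label{eq:EPsi}
\E\Psi\le\Delta_pm+\sum_{k\le\min\{n,\lceil m/p\rceil\}}\phi(a_k).
\end{equation}

We claim that for every $t\in\R^n$,
\begin{equation}\label{eq:feas}
\E\exp\big(\langle t,\tilde U\rangle-\tfrac12\|t\|^2-\Psi\big)\le1 .
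\end{equation}
Put $v_k=t_k^2/2$, and define probability vectors by $\alpha_k(0)=q_k'e^{-v_k}$ and $\beta_k(0)=qe^{-v_k}$. Condition on $J$, apply \eqref{eq:BL} with
\[
f_k(z)=\exp\big(t_k\sigma_kz/\sqrt{\lambda_k}-\psi_{k,\lambda_k}(\sigma_kz)\big),
\]
and multiply by the probability of $J$. The result is a product over $k$, with three kinds of factors.
\begin{itemize}
\item If $k\notin J$, the factor is $qe^{-v_k}(q_k'/q)^{\lambda_k}=\alpha_k(0)^{\lambda_k}\beta_k(0)^{1-\lambda_k}$.
\item If $k\in J$ and $\lambda_k=0$, the factor is $pe^{-v_k}\le\beta_k(1)$.
\item If $k\in J$ and $\lambda_k>0$, then by \eqref{eq:env} the factor is at most
\[
p^{1-\lambda_k}\exp\big(\lambda_kK_{\lambda_k}(v_k/\lambda_k)-v_k\big)=\alpha_k(1)^{\lambda_k}\beta_k(1)^{1-\lambda_k}.
\]
\end{itemize}
Summing over $J$ and applying Lemma~\ref{lem:lev} proves \eqref{eq:feas}.

By \eqref{eq:feas} and the Donsker--Varadhan inequality,
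\[
\E\big[\langle\tilde U,V\rangle-\tfrac12\|V\|^2-\Psi\big]\le I(J,G^n;W)=I(\xi^n;W).
\]
Together with \eqref{eq:EPsi}, this proves the proposition for $p<1$.

For $p=1$, only $J=\{1,\dots,n\}$ occurs. Take $\psi_{k,\lambda}$ to be the potential of Lemma~\ref{lem:scalar}(a) at $a_k$. Then \eqref{eq:EPsi} holds as before, and \eqref{eq:feas} follows directly from \eqref{eq:BL} and \eqref{eq:KT}. \qed

\subsection{Proof of Proposition~\ref{prop:rho}}
Wu and Verd\'u \cite{WV10,WV12} proved that, at any ratio $m/N>\gamma$, suitable matrices allow exact recovery of $\xi^N$ with arbitrarily small error probability. Clipping the recovered coordinates at a large level makes the normalized mean squared error arbitrarily small. Hence $\rho\le\gamma$.

For the reverse inequality we use the entropy argument of \cite{GD}. Let $0<\epsilon<\gamma'<\gamma$, and suppose that $m\le(\gamma'-\epsilon)N$. By repeating the matrix along a diagonal, we may assume that $N$ is large. Choose a bounded Borel set of probability greater than $\gamma'$ on which the law of $\xi$ has a bounded density. Reveal which coordinates lie in this set, and reveal the values of the others.

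With probability at least $1/2$, at least $\gamma'N$ coordinates remain. They are i.i.d.\ with bounded density and bounded support. Rotate them into an observed part $Y'$ and an orthogonal part $Y''$ of dimension at least $\epsilon N$. Their joint differential entropy is at least $-c_1N$, and that of $Y'$ is at most $c_1N$, where $c_1$ depends only on the chosen set and the law. So the conditional differential entropy of $Y''$ given $Y'$ is at least $-2c_1N$. The Gaussian maximum entropy bound now gives $\mmse(Y''\mid Y')\ge c_2N$, with $c_2>0$ independent of $N$ and $H$. Thus $\rho\ge\gamma'-\epsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:ach}}
Fix a finite $b<f_s/\rho$, and consider the vector $X^b$ of the first $\lfloor bT\rfloor$ coefficients $\sqrt{\nu_k}\,\xi_k$. Approximate $s$ on $(0,b)$ by a step function in $L_1$. By \eqref{eq:szego}, up to an arbitrarily small normalized error, $X^b$ then consists of finitely many i.i.d.\ sources. Apply the source coding theorem for finite-variance memoryless sources \cite[Ch.~9]{Gal} to each of them, with the optimal rate allocation. This gives codebooks of rate $R$ whose distortion, including the discarded coefficients, is asymptotically at most $D_{F_b^\star}(R)$.

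For $\eta>0$, choose a matrix with $m/N<f_s/b$ and $\mmse(\xi^N\mid H\xi^N)\le\eta N$. Apply it to consecutive blocks of these coefficients. This uses at most $f_sT$ samples for large $T$. For any $c>0$, the conditional mean $X'$ of $X^b$ given the samples satisfies
\[
\limsup_{T\to\infty}\frac1T\E\|X^b-X'\|^2\le c\eta b+\int(S_X-c)^+ ,
\]
which can be made arbitrarily small.

Encode $X'$ by its nearest codeword. The distance from $X^b$ to this codeword exceeds the distance from $X^b$ to the codebook by at most $2\|X^b-X'\|$. Hence $D(f_s,R)\le D_{F_b^\star}(R)$. Finally let $b\uparrow f_s/\rho$. Enlarging a band changes $D_F$ by at most the added energy, so the bound tends to $D^\star(f_s,R)$. \qed

\subsection{Proof of Theorem~\ref{thm:conv}}
Fix $\theta>0$. For any sampler and code, and any law of $\xi$, put
\[
a_k=\nu_k/\theta,\qquad U_k=\sqrt{a_k}\,\xi_k,\qquad V_k=\langle\hat X_T,\varphi_k\rangle/\sqrt\theta,\qquad \Gamma_k=\E[U_kV_k-\tfrac12V_k^2].
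\]
Then
\begin{equation}\label{eq:gain}
\E\|X_T-\hat X_T\|^2\ge\sum_k\nu_k-2\theta\sum_k\Gamma_k .
\end{equation}

Now let $\xi$ be Bernoulli--Gaussian, and take $n$ with $a_n>0$. The coefficients beyond $n$ add independent noise to the samples, so Proposition~\ref{prop:finite} applies to the first $n$. Also $\Gamma_k\le a_k/2$ for every $k$. Letting $n$ exhaust the indices with $a_k>0$ gives
\[
\sum_k\Gamma_k\le TR+\Delta_pf_sT+\sum_{k\le\lceil f_sT/p\rceil}\phi(a_k).
\]
By \eqref{eq:szego}, \eqref{eq:gain} and the Lipschitz property of $\phi$,
\[
D(f_s,R)\ge\sigma_X^2-2\theta(R+\Delta_pf_s)-2\theta\int_{F^\star_{f_s/p}}\phi(S_X/\theta)\,df .
\]
Take the supremum over $\theta$, and use \eqref{eq:dual} and $\rho=p$. \qed

\subsection{Proof of Theorem~\ref{thm:critical}}
We keep the notation of \eqref{eq:gain}, with $\theta$ the water level. By independence of the coefficients,
\[
\sum_k\Gamma_k\le\sum_k\big(\phi(a_k)+I(U_k;V_k)\big)\le\sum_k\phi(a_k)+TR .
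\]
Hence $D(f_s,R)\ge D_X(R)$ for every $f_s$. If $\rho=0$, Theorem~\ref{thm:ach} finishes the proof. So assume that $\rho>0$. By Proposition~\ref{prop:rho}, the support of $\xi$ is uncountable, and Lemma~\ref{lem:scalar} applies.

\smallskip
\emph{Sufficiency.} If $f_s\ge f_R$, then $F^\star_{f_s/\rho}$ contains $F_\theta$ up to a null set. By Theorem~\ref{thm:ach}, it suffices to show that $D_{F_\theta}(R)=D_X(R)$. This is clear if $\kappa=\infty$. Otherwise, consider
\[
\Lambda_{F_\theta}(\vartheta)-\Lambda_\R(\vartheta)=2\vartheta\int_{F_\theta^c}\phi(S_X/\vartheta)\,df .
\]
By Lemma~\ref{lem:scalar}(b), this vanishes for $\vartheta\ge\theta$. As $\vartheta\uparrow\theta$, the integrand is supported on $\{\vartheta<\kappa S_X\le\theta\}$, a set of bounded measure, and is at most $\phi(\theta/(\kappa\vartheta))=o(\theta-\vartheta)$. Thus
\[
\Lambda_{F_\theta}(\vartheta)\le\Lambda_{F_\theta}(\theta)+o(|\vartheta-\theta|).
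\]
By concavity, $\theta$ maximizes $\Lambda_{F_\theta}$. Therefore $D_{F_\theta}(R)=\Lambda_\R(\theta)=D_X(R)$.

\smallskip
\emph{Necessity.} Suppose that $D(f_s,R)=D_X(R)$. By \eqref{eq:dual} and \eqref{eq:gain}, along a sequence $T\to\infty$ there are samplers and codes with
\begin{equation}\label{eq:nearopt}
\sum_k\Gamma_k\ge TR+\sum_k\phi(a_k)-o(T).
\end{equation}
Fix $1/\kappa<a_-<a_+<\infty$ such that $b:=\mu\{a_-<S_X/\theta<a_+\}>0$. If no such pair exists, then $f_R=0$ and there is nothing to prove. Let $\mathcal K=\{k:a_-\le a_k\le a_+\}$. By \eqref{eq:szego}, $bT-o(T)\le|\mathcal K|=O(T)$.

Independence gives $TR\ge I(U_{\mathcal K};W)+\sum_{k\notin\mathcal K}I(U_k;V_k)$. Combining this with \eqref{eq:nearopt} and \eqref{eq:phi},
\begin{equation}\label{eq:onK}
\sum_{k\in\mathcal K}\big(\phi(a_k)-\Gamma_k\big)+I(U_{\mathcal K};W)\le o(T).
\end{equation}

Give each $k\in\mathcal K$ an independent uniform label in $[0,1]$. Let $A_\alpha$ be the set of indices with label at most $\alpha$. Let $C_{k,\alpha}$ consist of the set $A_\alpha\setminus\{k\}$ and the coefficients indexed by it. Define
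\[
\delta_k(\alpha)=\phi(a_k)-\Gamma_k+I(U_k;W\mid C_{k,\alpha}).
\]
Since $U_k$ is independent of the other coefficients, $\delta_k(\alpha)$ is nonnegative and nondecreasing in $\alpha$. The chain rule, applied in the order of the labels, shows that the left side of \eqref{eq:onK} equals $\sum_{k\in\mathcal K}\int_0^1\delta_k(\alpha)\,d\alpha$. Hence, for each fixed $\alpha\in(0,1)$,
\[
\sum_{k\in\mathcal K}\delta_k(\alpha)\le\frac{o(T)}{1-\alpha}=o(T).
\]

Fix $\eta>0$ and put $\bar V_k=\E[\arctan V_k\mid\xi_k,C_{k,\alpha}]$. As $V_k$ is a function of $W$, Lemma~\ref{lem:scalar}(c) shows that $\mmse(\xi_k\mid\bar V_k)\le\eta$ for all but $o(T)$ indices $k\in\mathcal K$.

Write $A=A_\alpha$. The event $\{k\in A\}$ is independent of $(\xi_k,\bar V_k)$. On this event, $\bar V_k=\E[\arctan V_k\mid A,\xi_A]$. The samples equal $H_A\xi_A$ plus a term that, given $A$, is independent of $\xi_A$. So on this event $\bar V_k$ is a function of $A$ and $H_A\xi_A$. Averaging over $A$, we obtain
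\[
\E_A\,\mmse(\xi_A\mid H_A\xi_A)\le\eta|\mathcal K|+o(T).
\]
By Markov's inequality and the law of large numbers, for large $T$ there is a fixed set $A$ with
\[
|A|\ge\alpha^2|\mathcal K|,\qquad \mmse(\xi_A\mid H_A\xi_A)\le3\eta|\mathcal K|\le3\eta\alpha^{-2}|A| .
\]
The matrix $H_A$ has at most $f_sT$ rows, so $f_sT\ge\rho(3\eta\alpha^{-2})\,\alpha^2|\mathcal K|$. Let $T\to\infty$, then $\eta\downarrow0$, and then $\alpha\uparrow1$. This gives $f_s\ge\rho b$. Finally, letting $a_-\downarrow1/\kappa$ and $a_+\uparrow\infty$ gives $f_s\ge\rho\,\mu(F_\theta)=f_R$. \qed

\end{document}
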